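# Cyclic Incremental Methods Converge from a Random Start with Linearly Many Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Incremental methods for nonsmooth nonconvex recovery problems are known to converge linearly when started near a solution. In experiments they also converge from a random start. We prove this for robust phase retrieval in $\mathbb R^n$. Given $m=\mathcal O(n)$ Gaussian measurements, with any fraction $p<1/2$ of random outliers, the cyclic incremental proximal point and prox-linear methods reach accuracy $\varepsilon$ from a Gaussian start in $\mathcal O(\log(n/\varepsilon))$ passes. They need no resampling, reshuffling or added noise. The result follows from a general theorem on even single-index models: if a Lipschitz update rule escapes the uninformative saddle on a stream of fresh samples, it also does so by cycling through $\mathcal O(n)$ fixed samples. A single pass of the same rule needs $\Omega(n\log n)$ samples.

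## 1. Introduction

We consider the finite-sum problem
$$
\min_{x\in\mathbb R^n}\ f(x)=\frac1m\sum_{i=1}^m f_i(x),\qquad f_i(x)=\ell(a_i^\top x,y_i).\tag{1.1}
$$
The vectors $a_i$ are standard Gaussian, and $y_i$ is a noisy observation of $|a_i^\top x^\star|$ for an unknown unit vector $x^\star$. An incremental method updates its iterate with $f_1,\dots,f_m$ in turn, and then repeats the same sweep.

Li, Zhu, So and Lee [19] analyzed three such methods for weakly convex components. They proved convergence to near-stationarity from any start, and linear convergence from a start close to a set of sharp minima. Their experiments, however, begin at a Gaussian point and still find the global solution. This raises the question of whether incremental methods need a special initialization at all.

The difficulty is data reuse. A random start has correlation about $n^{-1/2}$ with $x^\star$, and order $n\log n$ steps are needed to make it constant. If $m=\mathcal O(n)$, each sample is used order $\log n$ times in that period. Uniform concentration controls the dynamics only to a constant accuracy, which is far larger than the initial signal. The cyclic order supplies no new randomness.

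### 1.1. Motivating applications

**Application 1: Robust phase retrieval [13].** Here
$$
y_i=(a_i^\top x^\star)^2+\xi_i,\qquad f_i(x)=|(a_i^\top x)^2-y_i|.\tag{1.2}
$$
The outliers $\xi_i$ are i.i.d. and independent of the $a_i$. Their law is arbitrary, subject to $p:=\mathbb P(\xi_i\ne0)<1/2$.

**Application 2: Even single-index models [2, 16].** The label is any noisy function of $|a_i^\top x^\star|$, and $\ell$ is a smooth loss that is even in its first argument. The incremental gradient method is then multi-pass stochastic gradient descent (SGD) in a fixed order. The question is whether further passes remove the factor $\log n$ from the sample complexity of one pass.

### 1.2. Main contributions

Theorem 1 shows that they do, for every Lipschitz rule whose one-pass dynamics has a nondegenerate saddle at zero correlation. With $m\ge Cn$, the cyclic method leaves the saddle within $\mathcal O(n\log n)$ steps, and this number of steps is necessary.

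Theorem 2 applies this to (1.2). The incremental proximal point and prox-linear methods recover $\pm x^\star$ from a random start. After the escape, the error bound contracts by a factor as small as $Cn/m$ per pass. For $m\asymp n$, the total cost is $\mathcal O(mn\log(n/\varepsilon))$, which is nearly linear in the input size.

The order of the sample size is optimal. So is the threshold $1/2$ for this formulation: if $p>1/2$ and the outliers are positive, $x^\star$ is not stationary for the expected loss.

Both theorems hold with any prescribed probability $1-\eta$, with $C$ depending on $\eta$. The escape argument does not cover the incremental subgradient method, whose update is discontinuous. The fast local rate does cover it.

### 1.3. Related works

**Incremental methods.** The convex theory is developed in [3, 21]. The weakly convex theory and the incremental prox-linear method are due to [19].

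**Robust phase retrieval.** The recovery guarantees in [11, 12, 13] require a start near the signal. The noiseless population landscape is determined in [12], and our Lemma 5 extends that description to outliers. Zheng and Xue [25] study the landscape of a smoothed loss. Cai, Lai and Li [6] study convergence of the subgradient method to critical points from an arbitrary start.

**Random initialization.** Gradient descent on the quartic loss succeeds with $n\,\mathrm{polylog}\,n$ samples [8], and certain smoothed losses have benign landscapes with $\mathcal O(n)$ samples [5]. One-pass SGD is analyzed in [2, 23], from which we take the reduction to summary statistics. Approximate message passing from a random start is studied in [9]. The closest result is that of Kovačević et al. [16], who remove the factor $\log n$ for *full-batch* gradient descent with a truncated quadratic link.

**Data reuse.** Mean-field descriptions of repeated passes [10, 14] concern time horizons that stay bounded as $n$ grows, so they end before the escape. Our proof borrows three devices from the analysis of message passing: conditioning on past queries [1, 4], its version for Haar matrices [20, 22], and concentration that is uniform over a few adaptive coefficients [18]. The new step is to attach a hidden rotation to each block of samples and show that the iterate forgets a block geometrically while it passes through the others (Proposition 1).

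| Paper | Method | Start | Samples | Outliers |
|---|---|---|---|---|
| [19] | cyclic incremental | near a solution | sharpness assumed | yes |
| [13] | full prox-linear | spectral | $\mathcal O(n)$ | yes |
| [8] | full gradient | random | $n\,\mathrm{polylog}\,n$ | no |
| [23] | SGD, fresh samples | arbitrary | $\mathcal O(n\log n)$ | no |
| [16] | full gradient, truncated link | random | $\mathcal O(n)$ | no |
| Theorem 2 | cyclic incremental | random | $\mathcal O(n)$ | any $p<1/2$ |

## 2. Preliminaries

### 2.1. Notation and standard tools

Take $x^\star$ as the first basis vector and write $x=(s,w)$ and $a_i=(z_i,b_i)$, with $w,b_i\in\mathbb R^{n-1}$. We call $(s,r)$, where $r=\|w\|$, the *coordinates* of $x$. A *run* is a list of consecutive distinct samples.

Constants never depend on $n$ or $m$, and $n$ is assumed large. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $\mathcal O(n^{-A})$ for every $A$. We write $P\approx Q$ if $\|P-Q\|\le(\log n)^Cn^{-1/2}$.

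If $g$ has i.i.d. $N(0,1/(n-1))$ entries, $\varphi$ is locally Lipschitz and $q\ge2$, Gaussian concentration gives
$$
\|\varphi(g)-\mathbb E\varphi(g)\|_{L^q}\le C\sqrt{q/n}\,\big\|\,\|\nabla\varphi(g)\|\,\big\|_{L^q}.\tag{2.1}
$$
We also use the Hanson–Wright, Dudley, Lévy and Vapnik–Chervonenkis (VC) inequalities in their usual forms [17, 24].

### 2.2. The incremental methods

Pass $k$ starts at $x_{k,0}=x_k$ and ends at $x_{k+1}=x_{k,m}$. The general method is
$$
x_{k,i}=x_{k,i-1}-\tfrac1n\psi_i(a_i^\top x_{k,i-1})\,a_i,\qquad \psi_i(u)=\psi(u;y_i,\|a_i\|^2/n).\tag{2.2}
$$
The incremental gradient method with stepsize $c/n$ has $\psi=c\,\partial_u\ell$.

For (1.2), each method of [19] with stepsize $\mu$ takes the step $x\mapsto x-\mu\phi(u)a_i$. With $u=a_i^\top x$, $y=y_i$ and $\gamma=\mu\|a_i\|^2\le1/20$, the function $\phi$ is as follows.

**A) Subgradient method.** $\phi(u)=\phi_0(u):=2u\operatorname{sign}(u^2-y)$.

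**B) Proximal point method.** Minimizing $f_i+\|\cdot-x\|^2/(2\mu)$ gives
$$
\phi(u)=\begin{cases}2u/(1+2\gamma)&\text{if }u^2\ge(1+2\gamma)^2y,\\-2u/(1-2\gamma)&\text{if }u^2\le(1-2\gamma)^2y,\\(u-\operatorname{sign}(u)\sqrt y)/\gamma&\text{otherwise.}\end{cases}
$$

**C) Prox-linear method.** Linearizing inside the absolute value first gives $\phi(0)=0$ and
$$
\phi(u)=2u\,\mathcal P_{[-1,1]}\Big(\frac{u^2-y}{4\gamma u^2}\Big),
$$
where $\mathcal P$ denotes projection.

In all three cases $|\phi(u)|\le3|u|$, and
$$
|\phi(u)-\phi_0(u)|\le5\gamma|u|\quad\text{if }|u^2-y|>5\gamma u^2.\tag{2.3}
$$
In cases B and C, $\phi$ is odd and $(2/\gamma)$-Lipschitz. For $\mu=c/n$ these two methods have the form (2.2) with $\psi=c\phi$.

## 3. Global convergence

### 3.1. Assumptions and the one-pass flow

**Assumption 1 (data).** The pairs $(a_i,y_i)$ are i.i.d. with $a_i\sim N(0,I_n)$. The label $y_i$ is a function of $|z_i|$ and independent noise, and the law of $(z_i,y_i)$ does not depend on $n$. The start $x_0\sim N(0,r_{\rm in}^2I/n)$ is independent of the data, where $r_{\rm in}>0$ is fixed.

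**Assumption 2 (update rule).** For all $y$ and $\nu\in[1/2,2]$, the function $\psi(\cdot;y,\nu)$ is odd, $L$-Lipschitz and piecewise $C^1$. For each $y$ and almost every $u$, its derivative $\psi'$ is continuous in $(u,\nu)$ at $(u,1)$.

We clip $\nu$ to $[1/2,2]$, which w.o.p. affects none of the steps considered. At a kink, $\psi'$ denotes the relevant one-sided derivative.

Let $g\sim N(0,1)$ be independent of $(z,y)$, and put $\psi=\psi(sz+rg;y,1)$. The *one-pass flow* is
$$
\dot s=-\mathbb E[z\psi],\qquad \dot r=-\mathbb E[g\psi]+\frac{\mathbb E[\psi^2]}{2r}.\tag{3.1}
$$
The field is smooth on $\{r>0\}$, because derivatives fall on a Gaussian density. We have $\dot r\ge-Lr$, and $s^2+r^2$ grows at most exponentially, so solutions exist for all positive times. The line $s=0$ is invariant. On it, set
$$
\lambda(r)=\partial_s\dot s=-\mathbb E[z^2\psi'],\qquad
\kappa(r)=r^{-2}\,\mathbb E\big[\psi^2-(\mathbb E[g\psi\mid y])^2\big].
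$$

**Assumption 3 (escape on fresh data).** The solution starting at $(0,r_{\rm in})$ converges to a point $(0,r_\circ)$ with $r_\circ>0$, at which $\partial_r\dot r<0<\lambda$. Moreover, $\mathcal U$ is an open set that is entered by every solution starting sufficiently near $(0,r_\circ)$ with $s\neq0$.

The continuous function $\kappa$ is positive. Otherwise $\psi(\cdot;y,1)$ would be linear for almost every $y$. Then $\dot r$ would be proportional to $r$ on $s=0$, contrary to Assumption 3.

Assumptions 1–3 are in force throughout this section.

### 3.2. Several useful lemmas

**Lemma 1 (stability).** For each $\tau_0$ there is $\Lambda\ge1$ such that a given run of at most $\tau_0n$ samples w.o.p. has the following property. Whenever
$$
D_i=D_{i-1}-\tfrac1n(\omega_id_i+\chi_i)a_i,\qquad d_i=a_i^\top D_{i-1},\qquad|\omega_i|\le L,
$$
we have
$$
\max_i\|D_i\|+\|d\|/\sqrt n\le\Lambda\big(\|D_0\|+\|\chi\|/\sqrt n\big).
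$$
The same holds with $b_i$ in place of $a_i$.

*Proof.* Let $A$ have $N$ standard Gaussian rows, and let $G$ be the strictly lower triangular part of $AA^\top$. For unit vectors $v,v'$, the variable $v^\top Gv'$ is a centered Gaussian quadratic form. Its matrix has Frobenius norm at most $\sqrt n$ and operator norm at most $1$. Hanson–Wright, a net of size $9^{2N}$ and the usual bound on $\|A\|$ give
$$
\|G\|\le C(\sqrt{nN}+N),\qquad\|A\|^2\le C(n+N)\tag{3.2}
$$
with probability $1-Ce^{-N}$.

Take $N/n$ to be a small constant, so that $L\|G\|\le n/2$. The identity $d=AD_0-G(\omega\odot d+\chi)/n$, where $\odot$ is the entrywise product, gives $\|d\|\le C(\sqrt n\|D_0\|+\|\chi\|)$. Also $\|D_i-D_0\|\le\|A\|(L\|d\|+\|\chi\|)/n$. Concatenating a bounded number of such pieces proves the claim. ∎

Write $x\mapsto(S(x),\Phi(x))$ for the map that a run induces through (2.2), where $S$ is the first entry. This map is odd. By Lemma 1 applied to secant slopes, it and all its partial maps are $\Lambda$-Lipschitz.

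**Lemma 2 (nearly fresh inputs).** Fix $\tau_0,\delta'>0$ and a compact set $\mathcal K\subset\{r>0\}$. There is $\epsilon>0$ with the following property. Take a run of $\tau n\le\tau_0n$ samples and an independent subspace $\mathcal V\subset\mathbb R^{n-1}$ of dimension at most $4\log n$.

W.o.p., the statements below hold for all $w\in\mathcal V$ with $(s,\|w\|)\in\mathcal K$ and all $x'$ within $\epsilon$ of $(s,w)$. Here $(s(\cdot),r(\cdot))$ solves (3.1) from $(s,\|w\|)$, and integrals are taken along it over $[0,\tau]$.

(a) For each $i\le\tau n$, the $i$-th iterate from $x'$ has coordinates within $\delta'$ of $(s(i/n),r(i/n))$.

(b) If $s=0$, then $|\langle v,\Phi(x')\rangle|\le r(\tau)e^{-\frac13\int\kappa}+\delta'$ for every unit $v\in\mathcal V$.

(c) If $s=0$, and $\bar w\in\mathcal V$ satisfies $\|\bar w\|=\|w\|$ and $|\langle w,\bar w\rangle|\le0.8\|w\|^2$, then for every $\bar x'$ within $\epsilon$ of $(0,\bar w)$,
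$$
|\langle\Phi(x'),\Phi(\bar x')\rangle|\le r(\tau)^2e^{-\frac13\int\kappa}+\delta'.
$$

(d) If $s=0$, the right derivative satisfies $\partial_sS(x')\ge e^{\int\lambda}-\delta'$.

*Proof.* A net of fixed fineness for $(s,w,\bar w,v)$ has polynomial size. By Lemma 1 and continuity of the flow, we may therefore treat these quantities as deterministic. For (a)–(c), Lemma 1 also lets us take unperturbed starting points.

Run the two trajectories on the same samples, and stop them if they leave a compact neighborhood of the solution. Each sample is independent of the current iterates. Their coordinates and their inner product have increments of size $\mathcal O(1/n)$ in every conditional $L^q$ norm. By Burkholder's inequality, the martingale parts are $o(1)$ w.o.p.

The conditional drift of $(s,r)$ is $1/n$ times the field (3.1), up to $o(1/n)$. Use bars for the second trajectory. The corresponding drift of the cosine $q$ between $w$ and $\bar w$ is
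$$
\dot q=\frac{\mathbb E[\psi\bar\psi]}{r\bar r}-\frac q2\Big(\frac{\mathbb E\psi^2}{r^2}+\frac{\mathbb E\bar\psi^2}{\bar r^2}\Big).
$$
These drifts are locally Lipschitz, so Gronwall's inequality shows that the process tracks the equations. This proves (a).

For (b), take $\bar\psi=0$ and use $\mathbb E\psi^2/r^2\ge\kappa$. For (c), expand the odd function $g\mapsto\psi(rg;y,1)/r$ in Hermite polynomials. This gives
$$
\dot q=\sum_{j\ge3\text{ odd}}c_j(r)(q^j-q),\qquad c_j\ge0,\quad\sum_{j\ge3}c_j=\kappa.
$$
Hence $|q|\le0.8$ decays at rate at least $0.36\kappa$.

For (d), let $u_i$ be the arguments of $\psi_i$ along the trajectory from $(0,w)$. Its derivative in the initial $s$ obeys the recursion of Lemma 1 with $D_0=x^\star$, $\omega_i=\psi_i'(u_i)$ and $\chi=0$. Stop it if $\|D_i\|>\Lambda$.

The drift of $\langle D_i,x^\star\rangle$ is $-\mathbb E[\psi_i'(u_i)z_ia_i^\top D_{i-1}]/n$. The signal coordinate stays $o(1)$, and the sign of $z_i$ is independent of $(|z_i|,y_i,b_i)$. So this drift equals $(\lambda(r)\langle D_{i-1},x^\star\rangle+o(1))/n$. The same martingale argument gives $\partial_sS(0,w)=e^{\int\lambda}+o(1)$.

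Now start from $x'$, with arguments $u_i'$. By Lemma 1, at most $\Lambda^2\epsilon n$ indices have $|u_i'-u_i|>\sqrt\epsilon$. Let $o_i\le2L$ be the oscillation of $\psi_i'$ on $[u_i-\sqrt\epsilon,u_i+\sqrt\epsilon]$. Given the past and $(z_i,y_i)$, the variable $u_i$ is Gaussian with variance bounded below. By Assumption 2, the conditional mean of $o_i^4$ therefore tends to zero, uniformly, as $\epsilon\to0$ and $n\to\infty$.

By Azuma's inequality, $n^{-1}\sum_i|\psi_i'(u_i')-\psi_i'(u_i)|^4$ is thus w.o.p. as small as we wish, simultaneously for all $x'$. Each $d_i$ is conditionally Gaussian with variance at most $\Lambda^2$, so $\sum_id_i^4\le Cn$ w.o.p. The difference of the two derivatives obeys Lemma 1 with $\chi_i=(\psi_i'(u_i')-\psi_i'(u_i))d_i$. Cauchy–Schwarz makes $\|\chi\|/\sqrt n$ small, which proves (d). ∎

**Blocks.** Choose $0<\delta\le\min\{1,r_\circ/10,r_{\rm in}/10\}$ so small that the neighborhood in Assumption 3 contains $\{|s|\le\delta,\ |r-r_\circ|\le\delta\}$, and that
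$$
\mathcal R=[r_\circ-\delta,r_\circ+\delta]\cup[r_{\rm in}-\delta,r_{\rm in}+\delta]
$$
lies in the basin of $r_\circ$ on $s=0$. Put $r_-=\min\mathcal R$. Choose an integer $T$ such that all solutions from $\{0\}\times\mathcal R$ satisfy, for $\tau\ge T$,
$$
|r(\tau)-r_\circ|\le\delta/2,\qquad r(\tau)e^{-\frac16\int\kappa}\le r_-/20,\qquad e^{\int\lambda}\ge4^{\tau/T}.\tag{3.3}
$$

Split the samples into consecutive blocks $J=0,\dots,M-1$ with lengths in $[Tn,2Tn]$. Let $\Lambda$ be the constant of Lemma 1 for $\tau_0=2T$. *Visit* $t$ processes block $t\bmod M$ and moves the iterate from $(s_t,w_t)$ to $(s_{t+1},w_{t+1})$. We consider only $t\le3\log n$. Write $r_t=\|w_t\|$, and write $l\prec t$ if $l$ is an earlier visit to the same block.

**Hidden rotations.** In block $J$, represent $b_i=O_J^\top\hat b_i$, with independent standard Gaussian vectors $\hat b_i$ and an independent Haar orthogonal matrix $O_J$. From now on, $(S,\Phi)$ denotes the map of the current block built from $(z_i,\hat b_i,y_i)$. With $X_t=O_Jw_t$ and $Y_t=O_Jw_{t+1}$, we have
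$$
s_{t+1}=S(s_t,X_t),\qquad Y_t=\Phi(s_t,X_t).
$$

Conditioned on the answers to adaptive queries $Ov$ and $O^\top v$, a Haar matrix is uniform among the orthogonal matrices consistent with those answers [20, 22]. We may therefore generate $O_J$ gradually. Before visit $t$, it is known on a subspace $\mathcal S$ with image $\tilde{\mathcal S}$. The visit makes two queries.

1. Write the component of $w_t$ orthogonal to $\mathcal S$ as $\beta_tv_t$. Draw a new $g_t\sim N(0,I/(n-1))$, and let $\tilde v_t=O_Jv_t$ be its normalized projection onto $\tilde{\mathcal S}^\perp$.
2. Write the component of $Y_t$ orthogonal to $\tilde{\mathcal S}$ and $\tilde v_t$ as $\beta_t'\tilde e_t$. Draw $e_t=O_J^\top\tilde e_t$ uniformly among unit vectors orthogonal to $\mathcal S$ and $v_t$.

Here $\beta_t,\beta_t'\ge0$, and $v_t,\tilde e_t$ are unit vectors, chosen arbitrarily in the relevant complement if the component vanishes. The $g_t$ are i.i.d. and independent of all $(z_i,\hat b_i,y_i)$. Only $\mathcal O(\log n)$ directions are revealed, so w.o.p.
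$$
\tilde v_t\approx g_t,\qquad\langle e_t,v_l\rangle\approx0,\qquad\langle e_t,e_l\rangle\approx0\qquad(l<t).\tag{3.4}
$$

**Templates.** Fix constants $C_0$ and $\varrho\le1/(24\Lambda^2)$. An *array* for visit $t$ consists of numbers $\sigma_j$, $\theta_{jl}$ ($l\preceq j$) and $\alpha_{jl}$ ($l\prec j$), for $j\preceq t$, such that
$$
|\sigma_j|\le C_0,\qquad\|\theta_j\|_2\le C_0,\qquad\|\alpha_j\|_1\le\varrho.
$$
Its *template* is
$$
h_j=\sum_{l\preceq j}\theta_{jl}g_l,\qquad\hat X_j=h_j+\sum_{l\prec j}\alpha_{jl}\hat Y_l,\qquad\hat Y_j=\Phi(\sigma_j,\hat X_j).\tag{3.5}
$$
The next two lemmas are uniform over arrays, so they also apply to arrays that depend on the data.

**Lemma 3 (uniform Stein identity).** W.o.p., every array admits a lower triangular matrix $K$ such that
$$
\langle g_l,\hat Y_j\rangle\approx\sum_{l\preceq i\preceq j}K_{ji}\theta_{il},\qquad|K_{jj}|\le\Lambda,\qquad\sum_{i\prec j}|K_{ji}|\le\tfrac1{12}.
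$$

*Proof.* Condition on the block's data. Let $L_{ji}$ be the Lipschitz constant of $\hat X_j$ as a function of $h_i$. Then $L_{jj}=1$, and $L_{ji}\le\Lambda\sum_l|\alpha_{jl}|L_{li}$ for $i\prec j$. By induction, each row sum is at most $2$, and its off-diagonal part is at most $2\varrho\Lambda$.

Round the entries of the array toward zero to multiples of $1/n$, and replace each zero $\theta_{jj}$ by $1/n$. This changes the template by $\approx0$ and leaves $\exp(C\log^3n)$ arrays. For each of them, the vector $(h_j)_j$ has a density. Gaussian integration by parts gives
$$
\mathbb E_g\langle g_l,\hat Y_j\rangle=\sum_iK_{ji}\theta_{il},\qquad K_{ji}=\tfrac1{n-1}\mathbb E_g\operatorname{div}_{h_i}\hat Y_j.
$$
Since $|K_{ji}|\le\Lambda L_{ji}$, the bounds on $K$ follow. The gradient of $\langle g_l,\hat Y_j\rangle$ in the stacked vector $g$ has norm at most $C(1+\|g\|)$. Apply (2.1) with $q=\log^4n$ and take a union bound. ∎

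The next estimate must contain no factor $\log n$, because it will be compared with a signal of size $n^{-1/2}$.

**Lemma 4 (no spurious signal).** Let $R_t$ be the supremum of $|S(0,\hat X_t)|$ over arrays with all $\sigma_j=0$. There is an event $\mathcal E$, holding w.o.p., such that
$$
\mathbb E[R_t\mathbf 1_{\mathcal E}]\le C(t+1)^2/\sqrt n.
$$

*Proof.* Let $\Phi^0$ be the block map with steps $w\mapsto w-\psi_i(\hat b_i^\top w)\hat b_i/n$. It does not depend on the signs of the $z_i$. Let $\pi_i(w)$ be the value of $\psi_i$ met at step $i$ from the start $w$, and put
$$
\Sigma(w)=\max_j\Big|\frac1n\sum_{i\le j}z_i\pi_i(w)\Big|.
$$
Append the first entry $-n^{-1}\sum_{i\le j}z_i\pi_i$ to this trajectory. The result follows (2.2) with an error of at most $L|z_i|\Sigma(w)$ in $\psi_i$. Lemma 1 therefore gives
$$
|S(0,w)|+\|\Phi(0,w)-\Phi^0(w)\|\le C\Sigma(w).
$$

Let $X_j^0$ be the template built with $\Phi^0$, and let $\Sigma^*$ be the supremum of $\Sigma(X_t^0)$ over arrays. This supremum also bounds $\Sigma(X_j^0)$ for $j\prec t$, since the last row of an array can copy row $j$. Induction in (3.5) gives $\|\hat X_j-X_j^0\|\le C\Sigma^*$. Hence $R_t\le C\Sigma^*$.

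Write $\pi=\pi(X_t^0)$. We claim that w.o.p.
$$
\sum_iz_i^4\pi_i^2\le Cn\quad\text{for all arrays}.\tag{3.6}
$$
For fixed data and a fixed array, $\pi_i$ is an odd, $C\sqrt n$-Lipschitz function of $g$. So $\mathbb E_g\pi_i^2\le C$ by (2.1), and the sum has mean at most $C\sum_iz_i^4\le Cn$. By Lemma 1, the function $(n^{-1}\sum_iz_i^4\pi_i^2)^{1/2}$ is Lipschitz in $g$ and in the array, with polylogarithmic constants. The grid argument of Lemma 3 now proves (3.6). The events used here do not involve the signs.

Let $k\le t+1$ be the number of visits $j\preceq t$. If two arrays differ by at most $\Delta$ entrywise, Lemma 1 gives $\|\pi-\pi'\|\le Ck\sqrt n\,\Delta$. By Cauchy–Schwarz and (3.6),
$$
\sum_iz_i^2(\pi_i-\pi_i')^2\le Ckn\Delta.
$$
Condition on $(|z|,y,\hat b,g)$, so that the signs are independent and uniform. The arrays form a bounded subset of $\mathbb R^{k^2}$, and the zero array gives $\pi=0$. Dudley's inequality yields
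$$
\mathbb E\sup\Big|\sum_iz_i\pi_i\Big|\le Ck^{3/2}\sqrt n.
$$
By Lévy's inequality in the supremum norm, maximizing over partial sums costs a factor $2$. Dividing by $n$ completes the proof. ∎

### 3.3. Global convergence result

Call visit $t$ *regular* if
$$
|s_t|\le1,\qquad r_t,r_{t+1}\in\mathcal R,\qquad\beta_t,\beta_t'\ge r_-/2,\qquad|\langle g_t,Y_t\rangle|\le\beta_t/5.
$$
The following proposition shows that, after regular visits, the input of a block is close to a small subspace independent of that block's data.

**Proposition 1 (key recursion for global convergence).** Fix an integer $t_2\ge0$. There is $C_0$ such that, for each $\varrho\le1/(24\Lambda^2)$ and all sufficiently large $M$, the following holds w.o.p. for all $t^*\le3\log n-t_2$. If all visits $t<t^*$ are regular, then for every $t\le t^*+t_2$,
$$
X_t=\sum_{l\preceq t}\theta_{tl}g_l+\sum_{l\prec t}\alpha_{tl}Y_l,\qquad|s_t|,\|\theta_t\|_2\le C_0,\quad\|\alpha_t\|_1\le\varrho.\tag{3.7}
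$$
In particular, $X_t$ is within $C_0\varrho$ of $\operatorname{span}\{g_l:l\preceq t\}$.

*Proof.* Take $M>t_2$. By regularity and Lemma 1, all iterates involved are bounded by a constant independent of $M$ and $\varrho$.

For block $J$, let $Q_J$ project onto the span of its vectors $v_l$. Let $P_J$ project onto the span of its vectors $e_l$ with $l<t^*$. The vectors $P_Jw_{l+1}$, for these same $l$, have bounded triangular coordinates in the basis $(e_l)$, with diagonal entries $\beta_l'\ge r_-/2$. They therefore form a basis of the range of $P_J$.

Let $N_J(w)$ be the $\ell_1$ norm of the coefficients of $P_Jw$ in this basis. A block is visited at most $k=1+3(\log n)/M$ times. For large $M$, back substitution gives
$$
N_J(w)\le C^k\|P_Jw\|\le n^{1/10}\|P_Jw\|.\tag{3.8}
$$

Put $\operatorname{lag}_J(t)=(t-1-J)\bmod M$. We prove by induction on $t$ that, for every block $J$ not visited in $[t^*,t)$,
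$$
N_J(w_t)\le(8\Lambda)^{(t-t^*)_+}\big(2^{-\operatorname{lag}_J(t)}+n^{-1/4}\big).\tag{3.9}
$$
For $t=0$, this follows from (3.4) and (3.8), since $w_0$ is a multiple of $v_0$. Assume it up to time $t$, and let $J=t\bmod M$.

*Representation of the inputs.* Each $j\preceq t$ has $\operatorname{lag}_J(j)=M-1$. Also, $w_j$ is orthogonal to $e_l$ for $l\succeq j$. For large $M$, (3.9) thus gives
$$
P_Jw_j=\sum_{l\prec j}\alpha_{jl}P_Jw_{l+1},\qquad\|\alpha_j\|_1\le\varrho/2.
$$
Consequently,
$$
w_j-\sum_{l\prec j}\alpha_{jl}w_{l+1}=\sum_{l\preceq j}\theta_{jl}v_l,\tag{3.10}
$$
where $\theta_{jj}=\beta_j$ and $\|\theta_j\|_2\le C_0/2$ for a suitable $C_0$. Apply $O_J$. Then $(X_j,Y_j)$ is the template (3.5) with $\sigma_j=s_j$ and with $\tilde v_l$ in place of $g_l$. By (3.4), $Y_j\approx\hat Y_j$.

*Representation of the output.* We have $Q_Jw_{j+1}=\sum_{l\preceq j}\langle\tilde v_l,Y_j\rangle v_l$. Lemma 3 and (3.10) give
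$$
Q_Jw_{j+1}\approx\sum_{i\preceq j}K_{ji}\Big(Q_Jw_i-\sum_{l\prec i}\alpha_{il}Q_Jw_{l+1}\Big).
$$
In the maximum row-sum norm, $\|K\|\le\max_j|K_{jj}|+1/12$ and $\|K\alpha\|\le1/12$. Solving the system yields
$$
Q_Jw_{t+1}\approx\sum_{j\preceq t}\zeta_jQ_Jw_j,\tag{3.11}
$$
where $\zeta$ is the last row of $(I+K\alpha)^{-1}K$.

We always have $\|\zeta\|_1\le4\Lambda$. For a regular visit $j$, Lemma 3 with $l=j$ gives $K_{jj}\beta_j\approx\langle g_j,Y_j\rangle$, so $|K_{jj}|\le1/4$. Hence $\|\zeta\|_1\le1/2$ when $t<t^*$.

*The recursion.* Let $J'\ne J$. The vectors $(I-Q_J)w_{t+1}$ and $(I-Q_J)w_j$ lie in the span of the $e_l$ of block $J$. By (3.4), their images under $P_{J'}$ are $\approx0$. Combining (3.11) with (3.8), we obtain
$$
N_{J'}(w_{t+1})\le\|\zeta\|_1\max_{j\preceq t}N_{J'}(w_j)+\tfrac12n^{-1/4}.
$$
Since $\operatorname{lag}_{J'}(j)=\operatorname{lag}_{J'}(t+1)-1$ for all $j\preceq t$, this proves (3.9) for $J'$ at time $t+1$. For $J$ itself, only the case $t<t^*$ is needed, and then $N_J(w_{t+1})=1$ by definition. The induction is complete.

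Finally, apply $O_J$ to (3.10) and replace $\tilde v_l$ by $g_l$. The error is $\approx0$ and lies in the span of $\{g_l:l\preceq t\}$ and $\{Y_l:l\prec t\}$. In chronological order, these vectors have bounded triangular coordinates in the basis $(\tilde v_l,\tilde e_l)$, with diagonal entries bounded below. As in (3.8), absorbing the error changes the coefficients by $o(1)$ in $\ell_1$. This gives (3.7) exactly. ∎

**Theorem 1 (global convergence).** Let Assumptions 1–3 hold, and run (2.2).

(a) For every $\eta>0$ there are $C$ and $n_0$ such that the following holds for $n\ge n_0$ and $m\ge Cn$. With probability at least $1-\eta$, one of the first $Cn\log n$ inner iterates has coordinates in $\mathcal U$.

(b) There is $c'>0$ such that, for every $m\ge n$, w.o.p. the first $c'n\log n$ inner iterates all satisfy $|\langle x,x^\star\rangle|\le n^{-1/5}$. In particular, a single pass needs $\Omega(n\log n)$ samples to reach constant correlation.

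*Proof.* We first fix the constants for (a). Take $\epsilon\le\delta$ from Lemma 2 with $\tau_0=2T$, $\mathcal K=\{0\}\times\mathcal R$ and a sufficiently small $\delta'$.

Every solution from the compact set
$$
\mathcal K_0=\{\epsilon/2\le|s|\le\delta,\ |r-r_\circ|\le\delta\}
$$
enters $\mathcal U$. By compactness and continuous dependence, there are $t_2$ and $\delta''$ with the following property. Suppose a path starts in $\mathcal K_0$ and, during each of $t_2$ visits, stays within $\delta''$ of the solution from that visit's starting point. Then it enters $\mathcal U$, and it stays in a fixed compact set $\mathcal K_1\subset\{r>0\}$.

Take $\epsilon''$ from Lemma 2 for $\mathcal K_1$ and $\delta''$. Choose $\varrho$ so that $C_0\varrho$ is small compared with $\epsilon$, $\epsilon''$ and $r_-$. The lower bound on $M$ is chosen last.

Let $g_t'$ be an independent copy of $g_t$, and let $\mathcal V_t$ be the span of $g_t'$ and the $g_l$ with $l\preceq t$. Lemma 2 applies to the block of visit $t$ with this subspace. Let $t^*$ be the first $t$ with $|s_t|>\epsilon/2$, capped at $\lceil2\log n\rceil$. W.o.p. $t^*\ge1$.

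*Part I: All visits before $t^*$ are regular.* We prove this by induction, together with the statements $r_t\in\mathcal R$ and $\beta_t\ge r_t/2$. These two statements hold at $t=0$.

Suppose they hold at some $t<t^*$ and all earlier visits are regular. By Proposition 1, $X_t$ is within $2C_0\varrho$ of a vector in $\mathcal V_t$ of norm $r_t$. Lemma 2(a,b) and (3.3) give
$$
|s_{t+1}|\le\delta,\qquad|r_{t+1}-r_\circ|\le\delta,\qquad|\langle g_t,Y_t\rangle|\le r_-/10\le\beta_t/5.\tag{3.12}
$$

Write $X_t=\bar X+\beta_t\tilde v_t$ with $\bar X\in\tilde{\mathcal S}$, and put $\Psi(g)=\Phi(s_t,\bar X+\beta_tg)$. Both $\Psi$ and $\tilde{\mathcal S}$ are determined before $g_t$ and $g_t'$ are drawn, and $Y_t\approx\Psi(g_t)$. Conditional use of (2.1) gives
$$
P_{\tilde{\mathcal S}}Y_t\approx P_{\tilde{\mathcal S}}\mathbb E_g\Psi,\qquad\langle\Psi(g_t),\Psi(g_t')\rangle\approx\|\mathbb E_g\Psi\|^2.
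$$
The points $\bar X+\beta_tg_t$ and $\bar X+\beta_tg_t'$ are within $C_0\varrho+o(1)$ of $\mathcal V_t$. Their norms are $r_t+o(1)$, and their cosine is $1-\beta_t^2/r_t^2+o(1)$, which is at most $3/4+o(1)$ in absolute value. Lemma 2(c) and (3.3) therefore give $\|\mathbb E_g\Psi\|\le r_-/10$. Hence
$$
(\beta_t')^2\ge r_{t+1}^2-r_-^2/50-o(1)\ge(0.9\,r_{t+1})^2,
$$
so visit $t$ is regular.

By (3.4), $e_t$ is almost orthogonal to the revealed subspace of the next block. Since $\langle w_{t+1},e_t\rangle=\beta_t'$, we get $\beta_{t+1}\ge\beta_t'-o(1)\ge r_{t+1}/2$. This completes the induction.

*Part II: The signal grows.* Let $t<t^*$. By (3.7), $X_t$ is exactly a template with $\sigma_j=s_j$. Setting all $\sigma_j$ to zero moves it by at most $2\varrho\Lambda\max_{l<t}|s_l|$. Thus
$$
|S(0,X_t)|\le R_t+\tfrac12\max_{l<t}|s_l|.
$$
Lemma 2(d) and (3.3) give $\partial_sS(s,X_t)\ge3$ for $|s|\le\epsilon/2$. Therefore
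$$
|s_{t+1}|\ge3|s_t|-\tfrac12\max_{l<t}|s_l|-R_t.\tag{3.13}
$$
By Lemma 4 and Markov's inequality, there is $B\ge1$, independent of $M$, such that
$$
R_t\le B(t+1)^4/\sqrt n\quad\text{for all }t\le3\log n
$$
with probability at least $1-\eta/3$.

Fix $t_1\ge10$ and take $M\ge t_1$. The first $t_1$ blocks form one run independent of $x_0$. Condition on $w_0$ and apply Lemma 2(d) to this run. W.o.p., the map $s_0\mapsto s_{t_1}$ has slope at least $3^{t_1}$ on a fixed interval around zero. The independent variable $s_0$ has density at most $\sqrt n/r_{\rm in}$. Consequently,
$$
\mathbb P\big(|s_{t_1}|<B(t_1+1)^4/\sqrt n\big)\le\frac{2B(t_1+1)^4}{r_{\rm in}3^{t_1}}+o(1),
$$
which is at most $\eta/3$ for a large constant $t_1$.

Outside these exceptional events, consider the first $t\le t_1$ with $|s_t|\ge B(t_1+1)^4/\sqrt n$. From then until $t^*$, induction in (3.13) gives $|s_{t+1}|\ge\frac32|s_t|$. Indeed, $|s_t|$ remains the running maximum, and it remains above $B(t+1)^4/\sqrt n$ because $(12/11)^4<3/2$. Since $(3/2)^{2\log n-t_1}/\sqrt n\to\infty$, we conclude that $|s_{t^*}|>\epsilon/2$.

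*Part III: Reaching $\mathcal U$.* By (3.12), $(s_{t^*},r_{t^*})\in\mathcal K_0$. Proposition 1 keeps $X_t$ within $C_0\varrho$ of $\mathcal V_t$ for the next $t_2$ visits. By Lemma 2(a), each of them follows the flow to accuracy $\delta''$. The path therefore enters $\mathcal U$ within $3\log n$ visits, which proves (a).

For (b), split the samples into runs of lengths in $[n,2n]$, and take $\Lambda$ from Lemma 1 with $\tau_0=2$. Given the data, the first entry after $N$ steps is an odd, $\Lambda^{1+N/n}$-Lipschitz function of $x_0$. For $N\le c'n\log n$ with $c'$ small, this constant is at most $n^{1/4}$. Gaussian concentration and a union bound prove the claim. ∎

## 4. Linear convergence for robust phase retrieval

### 4.1. Sharpness and the population landscape

Consider model (1.2). With $u=a^\top x$, define
$$
F(x)=\mathbb E\big[|u^2-y|-|\xi|\big],\qquad\Pi(x)=\|x-x^\star\|\,\|x+x^\star\|.
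$$
The function $F$ is 2-weakly convex and depends only on $(|s|,r)$. Constants obtained from it by compactness are therefore independent of $n$.

We have $u^2-z^2=\Pi(x)g_1g_2$ for jointly Gaussian standard variables $g_1,g_2$, and $2/\pi\le\mathbb E|g_1g_2|\le1$. The triangle inequality gives the sharpness bound
$$
\tfrac2\pi(1-2p)\Pi(x)\le F(x)\le\Pi(x),\qquad\Pi(x)\ge\operatorname{dist}(x,\pm x^\star).\tag{4.1}
$$
A quadratic polynomial of a Gaussian vector with variance at least $1$ lies in $[-\varsigma,\varsigma]$ with probability at most $C\sqrt\varsigma$ [7]. Hence, for $x\ne\pm x^\star$,
$$
\mathbb P\big(|u^2-y|\le\varsigma\Pi(x)\big)\le C\sqrt\varsigma.\tag{4.2}
$$
In particular, $F$ is $C^1$ away from $\pm x^\star$, with $\nabla F=\mathbb E[\phi_0(u)a]$. It is smooth where $r>0$.

**Lemma 5 (critical points).** Apart from $\pm x^\star$, the critical points of $F$ are the origin and one sphere $\{s=0,\ r=r_F\}$. On this sphere, $\partial_s^2F<0<\partial_r^2F$, and the value $F_\circ$ of $F$ is less than $F(0)$.

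*Proof.* If $r=0$ and $s\ne0,\pm1$, then $|\partial_sF|\ge2(1-2p)|s|>0$.

If $r>0$, let $q(u,z)$ be the joint density of $(u,z)$, and put $v=\sqrt{(u^2-\xi)_+}$. Since $\partial_z\log q=sg/r-z$, integrating in $z$ gives
$$
\begin{aligned}
\frac sr\partial_rF-\partial_sF&=4\,\mathbb E_\xi\int u\,[q(u,v)-q(u,-v)]\,du\\
&=\frac4{\pi r}\mathbb E_\xi\int u\sinh\Big(\frac{suv}{r^2}\Big)\exp\Big(-\frac{v^2}2-\frac{u^2+s^2v^2}{2r^2}\Big)du.
\end{aligned}\tag{4.3}
$$
This has the sign of $s$, so a critical point with $r>0$ has $s=0$.

On $s=0$, we have $\partial_rF=rH(r)$ with $H(r)=2\mathbb E[g^2\operatorname{sign}(r^2g^2-y)]$. The clean samples contribute
$$
(1-p)\Big[\frac8\pi\Big(\arctan r+\frac r{1+r^2}\Big)-2\Big]
$$
to $H$. This term has positive derivative and runs from $-2(1-p)$ to $2(1-p)$. The outliers contribute a nondecreasing function with values in $[-2p,2p]$.

Thus $H$ has a unique zero $r_F$, and $H'(r_F)>0$. Since $H<0$ on $(0,r_F)$, we have $F_\circ<F(0)$. Finally, divide (4.3) by $s$ and let $s\to0$ at $r=r_F$. Fatou's lemma gives $-\partial_s^2F>0$. ∎

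### 4.2. The key recursion

**Proposition 2 (key recursion for linear convergence).** Fix $\Delta\in(0,F_\circ)$ and let $\mathcal L=\{F\le F_\circ-\Delta\}$. There are $W,C_1,\alpha,c_1>0$ such that a given run of $N\in[Wn,2Wn]$ samples w.o.p. has the following property. For each of the three methods, each $\mu\le c_1/n$ and each $x\in\mathcal L$, the output $x^+$ satisfies
$$
F(x^+)\le\max\{F(x)-\alpha N\mu,\ C_1n\mu\}.\tag{4.4}
$$
Moreover, any consecutive part of the run, started in $\mathcal L$, increases $F$ by at most $C_1n\mu$.

*Proof.* By (4.1), $\mathcal L$ is bounded. Weak convexity and (4.1) give
$$
\|\nabla F(x)\|\ge\tfrac2\pi(1-2p)-\operatorname{dist}(x,\pm x^\star).
$$
Together with Lemma 5 and compactness, this shows that $\|\nabla F\|\ge\alpha_0>0$ on $\mathcal L\setminus\{\pm x^\star\}$.

Fix a small $\delta>0$. Choose $\vartheta$ with $\vartheta\log(e/\vartheta)\le\delta$, and then $\varsigma$ so that the bound in (4.2) is at most $\vartheta/2$. Let $A$ and $G$ be as in (3.2). For large $W$, the following hold w.o.p. for all $x\in\mathcal L\setminus\{\pm x^\star\}$, with $C$ independent of $\delta$ and $W$.

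1. $\|A\|^2+\|G\|\le CN$, and $\|A_I\|^2\le C\delta N$ for every set $I$ of at most $3\vartheta N$ rows.
2. At most $\vartheta N$ indices satisfy $|(a_i^\top x)^2-y_i|\le\varsigma\Pi(x)$.
3. $\|N^{-1}\sum_i\phi_0(a_i^\top x)a_i-\nabla F(x)\|\le C\delta$.

Item 1 follows from (3.2) and a union bound on Gaussian submatrices.

For the other two items, consider the sets in item 2 and the level sets of $\phi_0(a^\top x)a^\top v$ with $\|v\|=1$. They are defined by boundedly many polynomial inequalities of bounded degree in $\mathcal O(n)$ parameters, so they have VC dimension $\mathcal O(n)$ [15]. The VC inequality gives item 2. It also gives item 3 with the summands truncated at level $C/\vartheta$. By item 1, at most $\vartheta N$ summands exceed that level, and they contribute $\mathcal O(\delta)$. The truncation changes the expectation by $\mathcal O(\vartheta)$. This proves item 3.

Put $h=N\mu$, which is as small as needed once $c_1$ is small. Let $u$ and $\phi$ be the vectors of arguments and values met along the run. Then $u=Ax-\mu G\phi$ and $|\phi_i|\le3|u_i|$. Item 1 gives $\|u-Ax\|\le Ch\sqrt N$, and all inner iterates lie within $Ch$ of $x$. The same holds for any part of the run, which proves the last assertion.

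Suppose that $\Pi(x)\ge C_2h$, where $C_2=C_2(\vartheta,\varsigma)$ is large. Outside a set of at most $3\vartheta N$ indices,
$$
|u_i-a_i^\top x|\le Ch/\sqrt\vartheta,\qquad|a_i^\top x|\le C/\sqrt\vartheta,\qquad|(a_i^\top x)^2-y_i|>\varsigma\Pi(x).
$$
For these indices, $u_i^2-y_i$ has the sign of $(a_i^\top x)^2-y_i$, and (2.3) applies because $\gamma\le2h$. Item 1 controls the remaining indices. With item 3, we obtain
$$
\|x^+-x+h\nabla F(x)\|\le C\delta h.
$$

For $x'$ on the segment from $x$ to $x^+$, the residuals at $x$ and $x'$ have different signs with probability at most $\vartheta/2+Ch/(\varsigma\Pi(x))\le\vartheta$. So $\|\nabla F(x')-\nabla F(x)\|\le C\sqrt\delta$. For small $\delta$, it follows that
$$
F(x^+)\le F(x)-h(\alpha_0^2-C\sqrt\delta)\le F(x)-\alpha_0^2h/2.
$$
If instead $\Pi(x)<C_2h$, then (4.1) gives $F(x^+)\le(C_2+C)h\le C_1n\mu$. This proves (4.4). ∎

### 4.3. Linear convergence result

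**Theorem 2 (recovery from a random start).** Fix $r_{\rm in}>0$ and an outlier law with $p<1/2$ in (1.2). There is $c_0>0$ such that, for every $c\in(0,c_0]$ and $\eta>0$, there are $C$ and $n_0$ with the following property.

Let $n\ge n_0$ and $2Cn\le m\le n^2$. Run the cyclic incremental proximal point or prox-linear method from $x_0\sim N(0,r_{\rm in}^2I/n)$. In pass $k$, use the stepsize
$$
\mu_k=\frac cn\,\rho^{(k-k_0)_+},\qquad\text{where }k_0\ge\frac{Cn\log n}m\text{ is an integer and }\rho\in\Big[\frac{Cn}m,1\Big).
$$
Then, with probability at least $1-\eta$,
$$
\operatorname{dist}(x_{k+1},\pm x^\star)\le C\rho^{k-k_0}\qquad\text{for all }k\ge k_0.
$$

*Proof.* Assumptions 1 and 2 hold by (1.2) and Section 2.2. We verify Assumption 3.

Let $\mathcal N=\{|s|\le\delta,\ |r-r_F|\le\delta^{3/2}\}$. Since $F$ is smooth and even in $s$, Lemma 5 and Taylor's formula give the following for small $\delta$ and some $\Delta>0$:

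- $\partial_s^2F<0<\partial_r^2F$ on $\mathcal N$;
- $-\partial_rF$ points strictly inward on the sides $|r-r_F|=\delta^{3/2}$;
- $F<F_\circ-2\Delta$ on the sides $|s|=\delta$.

As $c\to0$, we have $\phi\to\phi_0$ almost everywhere, with $|\phi|\le3|u|$. Hence the field (3.1), divided by $c$, converges to $-\nabla F$ in $C^1$ on compact subsets of $\{r>0\}$.

For small $c$, the field therefore satisfies $\partial_r\dot r<0<\partial_s\dot s$ on $\mathcal N$ and points inward on the sides $|r-r_F|=\delta^{3/2}$. It also carries $(0,r_{\rm in})$ into $\mathcal N$ along $s=0$. So it has a saddle $(0,r_\circ)$ in the interior of $\mathcal N$ that attracts $(0,r_{\rm in})$, and every solution in $\mathcal N$ with $s\ne0$ reaches $|s|=\delta$. Thus Assumption 3 holds with $\mathcal U=\{F<F_\circ-2\Delta\}$.

By Theorem 1, with probability at least $1-\eta/2$ an inner iterate enters $\mathcal U$ before pass $k_0$. Split the samples into runs of lengths in $[Wn,2Wn]$. Since $m\le n^2$, Proposition 2 holds w.o.p. for all of them. Take $c_0\le c_1$ with $C_1c_0\le\min\{\Delta,F_\circ-\Delta\}$. Then the iterate is in $\mathcal L$ at the end of the current run, and by (4.4) it is in $\mathcal L$ at the end of every later run.

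Applying (4.4) along pass $k\ge k_0$ gives
$$
F(x_{k+1})\le\max\{F(x_k)-\alpha m\mu_k,\ C_1n\mu_k\}.
$$
For large $C$, we have $\alpha m\mu_{k_0}\ge F_\circ$, and $\alpha m\mu_k\ge C_1n\mu_{k-1}$ for $k>k_0$. Induction yields $F(x_{k+1})\le C_1n\mu_k=C_1c\rho^{k-k_0}$. The claim follows from (4.1). ∎

The condition $m\le n^2$ is used only for a union bound, and surplus samples can be discarded. With $m\asymp n$, $\rho=1/2$ and $k_0\asymp\log n$, accuracy $\varepsilon$ takes $\mathcal O(\log n+\log(1/\varepsilon))$ passes. By Theorem 1(b), the term $\log n$ cannot be removed at this stepsize. Since Proposition 2 also covers the subgradient method, that method attains the same rate with $k_0=0$ from any point of $\mathcal L$.

## 5. Conclusion

For Lipschitz update rules on even single-index models, cycling through $\mathcal O(n)$ fixed samples suffices to escape a saddle at which one pass needs order $n\log n$ samples. For robust phase retrieval, this removes the initialization requirement of the incremental proximal point and prox-linear methods, at the optimal order of sample size and for every outlier fraction below one half.

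We have not optimized the constants. Three questions are not settled here: escape for the cyclic subgradient method, success probability tending to one at a fixed ratio $m/n$, and matrix sensing of higher rank.
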